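\documentclass[sigplan,10pt,nonacm,twocolumn]{acmart}
\usepackage{amsmath,amsthm}

\newcommand{\Aff}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Rr}{\mathcal R}

\title{Folding from both ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider programs that build strings by folding over lists, with concatenation and unrestricted copying. The known equivalence algorithms for such programs need the two programs to traverse the input in the same order. We remove this assumption. Equivalence is shown to be decidable for programs that fold over several strings, in any order and direction, as long as no chain of dependent folds reads a string twice. It is also decidable for top-down tree-to-string transducers on unranked trees that traverse siblings in both directions. In particular, one can decide if a left-to-right copyful streaming string transducer agrees with a right-to-left one. The proofs work for values in a group of affine maps, and for such values a second reading of the input makes equivalence undecidable.
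\end{abstract}

\maketitle

\section{Introduction}

Our subject is the equivalence problem for programs that build strings by iterating over lists. The only operation on strings is concatenation, but a string can be used many times, and so the output can be exponentially long. Take a program with one register $r$, which executes $r := rar$ for each input letter $a$. It can be run in two ways:
\[
\underbrace{abc \mapsto abacaba}_{\text{left fold}}
\qquad
\underbrace{abc \mapsto cbcacbc}_{\text{right fold}}.
\]

The left folds are a classical family of functions, which appears under the names of HDT0L systems, copyful streaming string transducers~\cite{FR21} and marble transducers~\cite{DFG20}. Their equivalence problem is decidable~\cite{CK86,Hon00}. The corresponding model for trees is the deterministic top-down tree-to-string transducer, for which decidability was proved by Seidl, Maneth and Kemper~\cite{SMK18}.

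\paragraph*{The Hilbert method.}
The algorithms in~\cite{Hon00,SMK18} encode strings as numbers, run the two programs side by side, and apply Hilbert's Basis Theorem to the joint register contents; see also~\cite{BDSW17}. Running side by side requires a common order of traversal. If copying is forbidden, this costs nothing, since the programs can then be simulated by two-way transducers, which have decidable equivalence~\cite{Gur82}. With copying, a right fold need not be expressible as a left fold (Example~\ref{ex:direction}). The difficulty reappears for unranked trees. The theorem in~\cite{SMK18} applies once a binary encoding has been chosen, but it does not compare a transducer that steps to the next sibling with one that steps to the previous sibling.

\paragraph*{Models without a preferred direction.}
Left folds are contained in the lexicographic transductions~\cite{FLR25}, and therefore in the expregular functions~\cite{CLO26}. The latter class is closed under reversing the input, and hence it contains the right folds as well. No equivalence algorithm is known for it; even for its subclass of polyregular functions, the problem is listed as open in~\cite{BFS26}. Comparing a left fold with a right fold is the most basic instance in which copying meets a change of direction, and we know of no earlier algorithm for it. We solve this instance and two generalizations. We do not solve equivalence for all expregular functions, and Section~\ref{sec:twice} explains why our method cannot.

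The paper makes two contributions.

\paragraph*{Several strings.}
The first one, Theorem~\ref{thm:strings}, is about programs with several input strings. A program is a sequence of left and right folds, where each fold may start from the results of earlier ones. We only require that a fold over a string does not depend on another fold over the same string. Equivalence is decidable, even if the two programs read their inputs in different orders and directions.

\paragraph*{Unranked trees.}
The second one, Theorem~\ref{thm:trees}, extends the theorem of Seidl, Maneth and Kemper to transducers that can fold over the children of a node in both directions.

\paragraph*{The proof.}
We split a string into its length and its value in base $b$. Lengths turn out to be insensitive to the order of traversal. Values are sensitive, but they are updated linearly, with coefficients that depend only on lengths. It follows that each fold satisfies a linear recurrence at the end of the list where it stops. Applying this recurrence to the difference of two programs cancels that fold, and leaves the remaining ones in the same form. After all folds have been cancelled, only short inputs are left to check.

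Several ingredients are borrowed. Viewing strings inside a metabelian group goes back to Albert and Lawrence~\cite{AL85}. Cancelling the summands one at a time is a standard argument for holonomic functions~\cite{Zei90}. Clemente~\cite{Cle25} uses derivatives at both ends of a string to decide commutativity of polynomial automata. For trees, we use Cohen's form of the Basis Theorem~\cite{Coh67,HS12}, and a search for inductive invariants as in~\cite{SMK18}.

\section{Folds and programs}

This section defines the two models and states the decidability results.

\subsection{Folds}

Fix three finite sets: the \emph{labels} $\Sigma$, the \emph{output alphabet} $\Gamma$, and the \emph{fields} $F$. An \emph{item} consists of a label, together with one string over $\Gamma$ for each field. If there are no fields, then a list of items is a string over $\Sigma$. Fields will be needed for trees, where they store the outputs of a subtree.

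\begin{definition}[Fold]
A \emph{fold} is given by a direction (left or right), a finite set $R$ of registers, and an \emph{update word}
\[
\sigma_a(r) \in (R \cup F \cup \Gamma)^*
\]
for every label $a$ and register $r$. Registers store strings over $\Gamma$. When an item with label $a$ is read, every register $r$ is simultaneously set to $\sigma_a(r)$, evaluated using the old register contents and the fields of the item. A left fold reads a list from its first item to its last, and a right fold reads it from the last item to the first.
\end{definition}

\begin{example}[Direction matters]\label{ex:direction}
Consider the right fold with initially empty registers $s,t$ which executes $s:=1s$ on letter $1$, executes $s:=s\#$ on letter $\#$, and executes $t:=st$ on letter $0$. In register $t$, it computes
\[
0^n\#1^m \quad\mapsto\quad (1^m\#)^n.
\]
Suppose that a left fold with registers $R$ does the same. For every $m$, the output is then some word $X_m \in (R\cup\Gamma)^*$, independent of $n$, evaluated in the register contents after reading $0^n$. For large $n$, each of $X_0,\ldots,X_{|R|}$ must mention a register that stores at least $2|R|+2$ letters. Such a register in $X_m$ stores a factor of $(1^m\#)^n$ that contains $\#1^m\#$, and so the register determines $m$. There are not enough registers for this.
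\end{example}

\subsection{Read-once programs}

\begin{definition}[Program]
A \emph{program} with input lists $x_1,\ldots,x_k$ is a sequence of \emph{instructions}, followed by an \emph{output word}. An instruction consists of a fold with its own registers, an \emph{index} $i$, and an \emph{initial word} for each of its registers. Initial words are over $\Gamma$ and the registers of earlier instructions. The instruction initializes its registers accordingly and runs the fold on $x_i$. The output word is over $\Gamma$ and all registers.

An instruction \emph{uses} another one if its initial words mention a register of the other one. \emph{Dependence} is the transitive closure of use. The program is \emph{read-once} if no instruction depends on an instruction with the same index.
\end{definition}

A read-once program may fold over a list many times, provided that these folds are independent. The results of earlier instructions can appear in updates, by storing them in registers that never change. For the same reason, we assume from now on that update words do not use letters from $\Gamma$.

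\begin{example}
Copy $x_1$ to a register, and then fold over $x_2$, appending this register once for each letter. This read-once program computes $x_1^{|x_2|}$. Exchanging the roles of the inputs gives $x_2^{|x_1|}$. Over a one-letter alphabet, the two programs are equivalent, although neither can follow the other step by step.
\end{example}

\begin{theorem}\label{thm:strings}
Equivalence is decidable for read-once programs whose inputs are strings.
\end{theorem}

\subsection{Trees}

Trees are finite, ordered and unranked, with labels from $\Sigma$.

\begin{definition}[Tree transducer]
A \emph{tree transducer} consists of a set $F$ of fields, a distinguished \emph{output field}, and a read-once program $P_{a,f}$ with one input list for every label $a$ and field $f$. The \emph{item of a tree} is defined by induction: its label is the root label $a$, and its field $f$ is the result of $P_{a,f}$ on the list of items of the child subtrees. The output on a tree is the output field of its item.
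\end{definition}

\begin{theorem}\label{thm:trees}
Given two tree transducers and a regular language of unranked trees, one can decide if the transducers agree on this language.
\end{theorem}

Our folds have no control states. The regular language makes up for this: control states and regular look-ahead can be written into the labels, and the correctly annotated trees form a regular language. Thus the theorem covers the transducers from~\cite{SMK18}, whose states are our fields. A top-down transducer for the first-child next-sibling encoding corresponds to using right folds, and one for the last-child previous-sibling encoding corresponds to using left folds. We allow both, also within one transducer. Trees of height one give the following special case.

\begin{corollary}
Given two copyful streaming string transducers, one can decide if the output of the first one on $w$ is always equal to the output of the second one on the reverse of $w$.
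\end{corollary}

\section{From strings to numbers}

We now replace strings by pairs of numbers, and describe how each of the two numbers changes when an input list is extended.

\subsection{Affine maps}

Fix an integer $b \ge 2$. Let $\Aff$ be the group $\Z\times\Q$ with product
\[
(\ell,e)\cdot(\ell',e') = (\ell+\ell',\ e+b^{\ell}e').
\]
This is composition of the affine maps $t \mapsto b^\ell t+e$. We call $\ell$ the \emph{length} and $e$ the \emph{offset}. Lengths add up, while offsets obey
\begin{equation}\label{eq:offset}
\mathrm{offset}(z_1\cdots z_m)=\sum_{j=1}^m b^{\mathrm{length}(z_1\cdots z_{j-1})}\cdot \mathrm{offset}(z_j).
\end{equation}
If $\Gamma=\{1,\ldots,b-1\}$, then $\gamma \mapsto (1,\gamma)$ extends to an injective homomorphism $\Gamma^* \to \Aff$, because base $b$ expansions are unique.

We will prove both theorems in a more general form, where $\Gamma$ is any finite subset of $\Aff$, registers and fields store elements of $\Aff$, and concatenation is the group product. For an item $\beta$, we write $\ell_f(\beta)$ and $e_f(\beta)$ for the length and offset of field $f$.

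\begin{example}\label{ex:linear}
Consider the update $r := r\gamma r$, where $\gamma$ is a digit. If $r$ stores $(\ell,e)$ and $m=b^\ell$, then the update is
\[
\underbrace{m := b\,m^2}_{\text{a monomial}}
\qquad
\underbrace{e := (1+bm)\,e+m\gamma}_{\text{degree one in } e}.
\]
The difference between these two lines is what we will exploit.
\end{example}

\subsection{Lengths}

In the course of the proof, items will be detached from the lists and kept aside. We therefore let an \emph{input} $x$ consist of $k\ge 1$ lists and a tuple of additional items, called \emph{parameters}. The number of parameters and their labels are fixed for each function that we consider. An input has $2k$ \emph{ends}, namely the left and right end of each list. When an end is clear from the context, we write
\[
x \oplus \beta_1\cdots\beta_n
\]
for the result of concatenating the sequence $\beta_1\cdots\beta_n$ to the corresponding list at that end. Attaching items at two different ends can be done in either order, with the same result.

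\begin{definition}[Frame]
A \emph{frame} is a pair $\Nn \subseteq \Ll$ of finite sets of integer-valued functions on inputs, with $1 \in \Nn$, such that the following holds for every end and every label $a$, with $\beta$ ranging over items with label $a$.
\begin{enumerate}
\item If $N \in \Nn$, then $N(x\oplus\beta)$ is an integer combination of the functions $N'(x)$ with $N' \in \Nn$.
\item If $L \in \Ll$, then $L(x \oplus \beta)$ is an integer combination of the functions $L'(x)$ and $N'(x)\cdot\ell_f(\beta)$, with $L' \in \Ll$, $N' \in \Nn$ and $f \in F$.
\end{enumerate}
A function on inputs is \emph{visible} if it is a Laurent polynomial, with rational coefficients, in the functions $b^{L}$ for $L \in \Ll$.
\end{definition}

The coefficients in the two conditions depend only on the function, the end and the label. A frame is given to an algorithm by listing them.

To \emph{add a parameter} $\beta$ to a frame, we keep $\Nn$, and extend $\Ll$ with all functions $N(x)\cdot\ell_f(\beta)$ for $N \in \Nn$ and $f \in F$. By the first condition, this is again a frame. By the second condition:
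\begin{itemize}
\item[(V)] if $\lambda$ is visible, then $(x,\beta)\mapsto\lambda(x\oplus\beta)$ is visible in the frame with the added parameter $\beta$.
\end{itemize}

\begin{lemma}\label{lem:lengths}
Given finitely many read-once programs with $k$ input lists, and finitely many regular languages $K \subseteq \Sigma^*$, one can compute a frame without parameters such that:
\begin{enumerate}
\item the final length of each register is an integer combination of functions from $\Ll$;
\item for each $K$ and $i$, the characteristic function of ``the labels of $x_i$ form a word in $K$'' is visible.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fold, let $A_a$ be the matrix whose entry $(r,r')$ counts the occurrences of register $r'$ in $\sigma_a(r)$. Let $B_a$ be the analogous matrix for occurrences of fields. Define a homomorphism $\mu$ from $\Sigma^*$ to integer matrices, by letting $\mu(a)$ be block diagonal with the following blocks: the $1\times 1$ matrix $1$; the matrix $A_a$ of each right fold; the transpose of $A_a$ for each left fold; and the transition matrix of a deterministic automaton for each $K$.

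For a list $\beta_1\cdots\beta_n$ with labels $a_1\cdots a_n$, a function of the \emph{first kind} is an entry of $\mu(a_1\cdots a_n)$. A function of the \emph{second kind} is
\[
\sum_{j\,:\,a_j=a}\mu(a_1\cdots a_{j-1})_{pp'}\cdot \ell_f(\beta_j)\cdot\mu(a_{j+1}\cdots a_n)_{q'q}
\]
for some choice of $a,f,p,p',q',q$. Attaching an item $\beta$, at either end, turns a function of the first kind into an integer combination of such functions. It turns a function of the second kind into an integer combination of such functions, possibly plus $\ell_f(\beta)$ times a function of the first kind.

For $J \subseteq \{1,\ldots,k\}$, consider products that have one factor for each $i \in J$, which is a function of $x_i$. Let $\Nn_J$ be the products where all factors are of the first kind. Let $\Ll_J$ be the products where at most one factor is of the second kind and the others are of the first kind. These sets grow with $J$, since some entry of $\mu$ is always $1$. By the previous paragraph, taking $J=\{1,\ldots,k\}$ gives a frame.

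We show by induction along the program that the lengths in an instruction are integer combinations of $\Ll_J$, where $J$ contains the index $i$ of the instruction and the indices of all instructions on which it depends. For a right fold on the list $x_i=\beta_1\cdots\beta_n$, the column of final lengths is
\[
A_{a_1}\cdots A_{a_n}\,\ell_0+\sum_{j=1}^n A_{a_1}\cdots A_{a_{j-1}}B_{a_j}\,\ell(\beta_j),
\]
where $\ell_0$ is the column of initial lengths, and $\ell(\beta_j)$ is the column of field lengths. Since the program is read-once, the induction assumption puts the entries of $\ell_0$ in the span of $\Ll_{J\setminus\{i\}}$. Hence the first summand has the required form. The second summand is a combination of functions of the second kind. The formula for a left fold is the mirror image, and it is handled by the transposed blocks.

Finally, a characteristic function $\chi$ as in the statement is a sum of functions of the first kind, and $\chi=(b^\chi-1)/(b-1)$.
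\end{proof}

\subsection{Offsets}

Unlike lengths, offsets are well-behaved at one end only.

\begin{definition}[Presentation]
A \emph{presentation} of a function $G$ at some end consists of a column $\mathbf v$ of rational-valued functions on inputs, a row $\mathbf c$ of visible functions, and matrices $M_a,M'_a$ for each label $a$, such that $G=\mathbf c\cdot\mathbf v$ and
\[
\mathbf v(x\oplus\beta)=M_a(x,\beta)\cdot\mathbf v(x)+M'_a(x,\beta)\cdot e(\beta)
\]
for all items $\beta$ with label $a$. Here $e(\beta)$ is the column of field offsets, and the entries of both matrices must be visible in the frame with the added parameter $\beta$.
\end{definition}

Algorithms receive $\mathbf c$, $M_a$ and $M'_a$ as Laurent polynomials. They never evaluate $\mathbf v$. A visible function has a presentation at every end, with $\mathbf v=(1)$.

\begin{lemma}\label{lem:closure}
Functions with a presentation at a given end are effectively closed under:
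\begin{enumerate}
\item sums, and multiplication by visible functions;
\item adding a parameter on which the function does not depend;
\item replacing $G$ by $(x,\beta')\mapsto G(x\oplus'\beta')$, where $\beta'$ is a new parameter and $\oplus'$ attaches it at a different end.
\end{enumerate}
\end{lemma}

\begin{proof}
For sums, stack the two columns. For multiplication, multiply the row. The second item is immediate. For the third item, substitute $x\oplus'\beta'$ for $x$ in $\mathbf v$, $\mathbf c$, $M_a$ and $M'_a$. The equation for $\mathbf v$ remains true since $\oplus$ and $\oplus'$ commute, and visibility is preserved thanks to (V).
\end{proof}

Call a function \emph{tame} if it is given as a finite sum of functions with presentations, possibly at different ends.

\begin{lemma}\label{lem:offsets}
In the frame from Lemma~\ref{lem:lengths}, the offset of the output of each program is tame, effectively.
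\end{lemma}

\begin{proof}
Take an instruction with index $i$, and the end of $x_i$ where its fold stops: the right end for a left fold, and the left end for a right fold. Since the program is read-once, the initial register contents do not depend on $x_i$. Therefore, the final contents on $x\oplus\beta$ arise from the final contents on $x$ by a single update. Let $\mathbf v$ be the column of final offsets. By~\eqref{eq:offset}, each entry of $\mathbf v(x\oplus\beta)$ is a linear combination of the entries of $\mathbf v(x)$ and $e(\beta)$. The coefficients are sums of powers of $b$, whose exponents are sums of register lengths on $x$ and field lengths of $\beta$. They are visible by Lemma~\ref{lem:lengths}, and so each register offset has a presentation.

By~\eqref{eq:offset} again, the offset of the output word is a visible function plus a combination of register offsets with visible coefficients.
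\end{proof}

\section{Short inputs suffice}

In this section we prove that a tame function which vanishes whenever some list is short must vanish everywhere.

\subsection{A recurrence at one end}

Since there are infinitely many items, the recurrence will use variables for the items that it detaches. The number of variables is not known in advance, which is why we need the following variant of Cohen's theorem~\cite{Coh67,HS12}. We include the usual proof.

Fix finite sets $Z$ and $Y$. For $u \in \Sigma^*$, let $\Q[u]$ be the polynomial ring with variables
\[
\underbrace{Z}_{\text{shared}} \ \cup\ \underbrace{Y\times\{1,\ldots,|u|\}}_{\text{one copy per position}}.
\]
An \emph{embedding} $\iota$ of $v$ into $u$ is a strictly increasing, label-preserving map from the positions of $v$ to those of $u$. By renaming variables, it gives a homomorphism $\Q[v]\to\Q[u]$.

\begin{lemma}\label{lem:cohen}
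Choose any polynomial $P_u \in \Q[u]$ for each $u \in \Sigma^*$. Let $I_u \subseteq \Q[u]$ be the ideal generated by all $\iota(P_v)$, where $\iota$ embeds a strictly shorter word $v$ into $u$. Then $P_u \in I_u$ for all but finitely many $u$.
\end{lemma}

\begin{proof}
Order the variables so that $Z$ comes first, and the others are ordered by position and then by a fixed order on $Y$. Order monomials lexicographically. Embeddings respect this order, and so they preserve leading monomials.

If the lemma fails, then there is an infinite sequence of words $u$, of strictly increasing lengths, with $P_u\notin I_u$. For each of them, choose $Q_u \in P_u+I_u$ with the least possible leading monomial $m_u$. The pair $(u,m_u)$ can be seen as a vector in $\mathbb N^Z$, together with a word over $\Sigma\times\mathbb N^Y$. By the lemmas of Dickson and Higman~\cite{Hig52}, some word $v$ in the sequence has an embedding $\iota$ into a later word $u$ such that $\iota(m_v)$ divides $m_u$. Embeddings compose, and hence $\iota(Q_v)\in I_u$. Subtracting a suitable multiple of $\iota(Q_v)$ from $Q_u$ cancels the leading term. This contradicts the choice of $Q_u$.
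\end{proof}

For items $\bar\beta=\beta_1\cdots\beta_n$ and $S\subseteq\{1,\ldots,n\}$, write $\bar\beta_S$ for the subsequence with positions in $S$.

\begin{lemma}\label{lem:recurrence}
Given a presentation of $G$ at some end, one can compute $n\ge 1$ and, for every $u\in\Sigma^n$, an identity
\[
G(x\oplus\bar\beta)=\sum_{S\subsetneq\{1,\ldots,n\}}\lambda_{u,S}(x,\bar\beta)\cdot G(x\oplus\bar\beta_S),
\]
valid for all inputs $x$ and all $\bar\beta$ with labels $u$. The coefficients $\lambda_{u,S}$ are visible in the frame with the added parameters $\bar\beta$.
\end{lemma}

\begin{proof}
Let the variables in $Z$ stand for
\[
b^{L(x)},\quad b^{-L(x)} \quad (L \in \Ll),
\]
and for the entries of $\mathbf v(x)$. Let the variables in $Y\times\{j\}$ stand for
\[
b^{N(x)\ell_f(\beta_j)},\quad b^{-N(x)\ell_f(\beta_j)} \quad (N\in\Nn,\ f \in F),
\]
and for the entries of $e(\beta_j)$. The variables for entries of $\mathbf v(x)$ and $e(\beta_j)$ are called \emph{linear}.

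For every $u$, we compute a polynomial $P_u\in\Q[u]$ which is homogeneous of degree one in the linear variables, and whose value is $G(x\oplus\bar\beta)$ whenever $\bar\beta$ has labels $u$. For the empty word, this is $\mathbf c\cdot\mathbf v$. Otherwise, let $\beta$ be the item of $\bar\beta$ that is adjacent to the list. Take the polynomial for the remaining items, and substitute $x\oplus\beta$ for $x$. By the definition of a frame, each variable that stands for a power of $b$ becomes a monomial in such variables. The entries of $\mathbf v(x\oplus\beta)$ are rewritten using the presentation. Both steps preserve homogeneity.

If $\iota$ embeds $v$ into $u$ and has image $S$, then the value of $\iota(P_v)$ is $G(x\oplus\bar\beta_S)$. By Lemma~\ref{lem:cohen}, there is some $n\ge1$ such that each $P_u$ with $u\in\Sigma^n$ is a combination of the polynomials $\iota(P_v)$ for shorter $v$. We find $n$ and the combinations by exhaustive search. Since all of these polynomials are homogeneous of degree one in the linear variables, the combination remains valid after deleting from its coefficients every monomial that contains a linear variable. The remaining coefficients are visible.
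\end{proof}

It is important that the left side of the recurrence has coefficient $1$. A coefficient that could vanish would force us to find its zeros.

\subsection{Combining the recurrences}

For a set $\Ss$ of items, an input is \emph{over} $\Ss$ if all items in its lists and parameters belong to $\Ss$. An input is \emph{$N$-thin} if at least one of its lists has at most $N$ items.

\begin{proposition}\label{prop:thin}
Given a tame function $G$, one can compute a number $N$ with the following property. For every set $\Ss$ of items, if $G$ vanishes on all $N$-thin inputs over $\Ss$, then it vanishes on all inputs over $\Ss$.
\end{proposition}

\begin{proof}
We use induction on the number of ends that appear in the presentations, for all frames and tuples of parameters at once. If there are no ends, then $G$ is the empty sum.

Otherwise, choose one of these ends, and use Lemma~\ref{lem:closure} to write $G=H+G'$, where $H$ has a presentation at the chosen end, and $G'$ uses only the other ends. Apply Lemma~\ref{lem:recurrence} to $H$, yielding $n$ and $\lambda_{u,S}$. For $u \in \Sigma^n$, define the following function, with new parameters $\bar\beta$ that have labels $u$:
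\[
G_u(x,\bar\beta)=G(x\oplus\bar\beta)-\sum_{S\subsetneq\{1,\ldots,n\}}\lambda_{u,S}(x,\bar\beta)\cdot G(x\oplus\bar\beta_S).
\]
The contribution of $H$ is zero, and so $G$ can be replaced by $G'$ on the right side. By Lemma~\ref{lem:closure}, the function $G_u$ is tame and uses fewer ends. Let $N_u$ be its number from the induction assumption, and define
\[
N=n+\max_{u\in\Sigma^n}N_u.
\]

Suppose that $G$ vanishes on all $N$-thin inputs over $\Ss$. Attaching at most $n$ items to an $N_u$-thin input gives an $N$-thin one. Therefore $G_u$ vanishes on all $N_u$-thin inputs over $\Ss$, and hence on all inputs over $\Ss$.

We now show that $G$ vanishes on every input over $\Ss$, by induction on the length of the list with the chosen end. If this length is below $n$, then the input is $N$-thin. Otherwise the input is $x\oplus\bar\beta$, where $\bar\beta$ has some labels $u\in\Sigma^n$. Since $G_u(x,\bar\beta)=0$, the value of $G$ on this input is a combination of its values on inputs where the list is strictly shorter. These values are zero.
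\end{proof}

\section{Deciding equivalence}

It remains to derive the two theorems from Proposition~\ref{prop:thin}.

\subsection{Several strings}

\begin{proof}[Proof of Theorem~\ref{thm:strings}]
The algorithm is a recursion on the number $k$ of inputs. If $k=0$, then there are no instructions, and we evaluate the two output words.

Let $k\ge1$, and write $(\ell_1,e_1)$ and $(\ell_2,e_2)$ for the outputs of the two programs. By Lemmas~\ref{lem:lengths} and~\ref{lem:offsets}, the functions
\[
b^{\ell_1}-b^{\ell_2}\qquad\text{and}\qquad e_1-e_2
\]
are tame in a common frame. Proposition~\ref{prop:thin} gives a number $N$ such that the programs are equivalent if and only if they agree on all $N$-thin inputs.

This leaves finitely many cases, one for each index $i$ and each string $u$ of length at most $N$. Once $x_i$ is fixed to be $u$, every instruction with index $i$ can be unrolled, so that its registers become words over $\Gamma$ and earlier registers. Substituting these words eliminates the instruction and creates no new dependencies. We get two read-once programs with $k-1$ inputs, which are compared recursively.
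\end{proof}

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By writing the run of a tree automaton into the labels, we can assume that the regular language has the following form. There is a regular language $K_a\subseteq\Sigma^*$ for each label $a$, and a set $\Sigma_0$ of root labels. A tree is \emph{valid} if the children of each node with label $a$ have labels that form a word in $K_a$. The language consists of the valid trees with root label in $\Sigma_0$. We merge the two transducers into one, by taking the disjoint union of their fields. Let $f_1,f_2$ be the two output fields.

A counterexample to equivalence can be found by enumerating trees. We will define certificates for equivalence that can be enumerated as well, which gives decidability.

\paragraph*{Certificates.}
Let $\Lambda$ be the ring of Laurent polynomials over $\Q$ in variables $y_f$, for $f\in F$. A \emph{relation} is an element of the free module
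\[
V=\Lambda\oplus\bigoplus_{f\in F}\Lambda\, e_f .
\]
A relation is evaluated on an item $\beta$ by setting $y_f=b^{\ell_f(\beta)}$ and $e_f=e_f(\beta)$. The item \emph{satisfies} the relation if the result is zero.

For a label $a$ and a relation $\rho$, define a function $G_{a,\rho}$ on lists of items as follows. If the labels of the list do not form a word in $K_a$, then its value is zero. Otherwise, apply the programs $P_{a,f}$ to the list, and evaluate $\rho$ on the resulting item. This function is tame by Lemmas~\ref{lem:lengths}, \ref{lem:closure} and~\ref{lem:offsets}. Let $N_{a,\rho}$ be its number from Proposition~\ref{prop:thin}.

Fix a word $u=a_1\cdots a_n\in K_a$. On lists with labels $u$, each program can be unrolled into a word over $\Gamma$ and the fields of the $n$ items. By~\eqref{eq:offset}, on these lists $G_{a,\rho}$ is given by a computable expression $D_{a,\rho,u}$, which is a Laurent polynomial in $n$ copies of the variables $y_f$, and has degree at most one in the $n$ copies of the variables $e_f$.

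A \emph{certificate} consists of a finite set $R_a$ of relations for each label $a$, subject to two conditions.
\begin{enumerate}
\item If $a\in\Sigma_0$, then $R_a$ contains $y_{f_1}-y_{f_2}$ and $e_{f_1}-e_{f_2}$.
\item If $\rho\in R_a$, and $u=a_1\cdots a_n\in K_a$ has length at most $N_{a,\rho}$, then $D_{a,\rho,u}$ is in the ideal generated by $R_{a_1},\ldots,R_{a_n}$, with $R_{a_j}$ written in the $j$-th copy of the variables.
\end{enumerate}
There are finitely many ideal memberships to check, and each has a finite witness. Hence certificates can be enumerated.

\paragraph*{Soundness.}
Take a certificate, and let $\Ss$ be the set of items that satisfy all relations associated with their label. For $\rho\in R_a$, the second condition implies that $G_{a,\rho}$ vanishes on lists over $\Ss$ of length at most $N_{a,\rho}$. By Proposition~\ref{prop:thin}, it vanishes on all lists over $\Ss$. By induction on height, the item of every valid tree belongs to $\Ss$. The first condition then says that the two output fields agree on the language.

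\paragraph*{Completeness.}
Suppose that the transducers agree on the language. Let $\Ss_a$ be the set of items of valid trees with root label $a$, and let $\Rr_a\subseteq V$ be the relations satisfied by all of these items. This is a submodule of $V$, and so it has a finite generating set $R_a$ by Hilbert's Basis Theorem. For $a\in\Sigma_0$, the two relations from the first condition belong to $\Rr_a$, and we add them to $R_a$.

To prove the second condition, view $D=D_{a,\rho,u}$ as an element of $V^{\otimes n}$, with tensor products taken over $\Q$. Valid subtrees with root labels $a_1,\ldots,a_n$ can be chosen independently, and together they form a valid tree with root label $a$. Therefore $D$ vanishes on
\[
\Ss_{a_1}\times\cdots\times\Ss_{a_n}.
\]
Each space $V/\Rr_{a_j}$ embeds in the space of functions on $\Ss_{a_j}$, and hence the tensor product of these spaces embeds in the space of functions on the above product. It follows that $D$ is in the kernel of
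\[
V^{\otimes n}\ \to\ V/\Rr_{a_1}\otimes\cdots\otimes V/\Rr_{a_n}.
\]
This kernel is spanned by tensors in which, for some $j$, the $j$-th factor is in $\Rr_{a_j}$. All such tensors belong to the required ideal. (For $n=0$, the expression $D$ is simply the number zero.)
\end{proof}

\section{On reading a list twice}\label{sec:twice}

For values in $\Aff$, the read-once condition cannot be dropped, even for one input and two instructions. The proof adapts an idea from~\cite{BPS18}, where a product of differences is used to test a counter.

\begin{theorem}\label{thm:twice}
Let $b=2$. The following problem is undecidable. Given a regular language $K$, and a program with values in $\Aff$ that consists of a left fold followed by a right fold over the same string, is the output the group identity on all strings in $K$?
\end{theorem}

\begin{proof}
We use machines with one register, which can multiply it by $2$ or $3$, and can divide it by $2$ or $3$ while branching on divisibility. Their halting problem is undecidable~\cite[Chapter 14]{Min67}. Encode a step that changes the register from $n$ to $n'$ by a block with $n$ letters $0$ and $n'$ letters $1$. We use blocks from
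\[
(011)^*,\quad (0111)^*,\quad (001)^*,\quad (0001)^*
\]
for multiplications and divisions, and blocks from $(01)^*$ for failed divisibility tests. Let $K$ consist of the strings $w_0\#\cdots\#w_m$ where $w_0\in1^*$ is the initial value, $w_m\in0^*$, and the blocks in between follow the control flow of the machine to its halting state, with the right residues in the failed tests. This language is regular. The machine halts if and only if some string in $K$ satisfies
\begin{equation}\label{eq:run}
|w_{j-1}|_1=|w_j|_0\qquad\text{for all } j\in\{1,\ldots,m\}.
\end{equation}

Let $t=(1,0)\in\Aff$. Our folds will store each value together with its inverse. This is possible because the inverse of a product is the reversed product of the inverses. The left fold stores $z=(0,\eta)$, initially with $\eta=1$. It also stores $t^A$, $t^B$ and $t^C$, where $A$ counts the letters $1$ in the previous block, while $B$ and $C$ count the letters $1$ and $0$ read so far in the current block. On letter $0$, before incrementing $C$, it executes
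\[
z := t^A\,z\,t^{-A}\cdot t^C\,z^{-1}\,t^{-C},
\]
which multiplies $\eta$ by $2^A-2^C$. The final $\eta$ is nonzero exactly when $|w_j|_0\le|w_{j-1}|_1$ for all $j$.

The right fold starts from the final $z$, and does the same with the letters $0$ and $1$ exchanged. This checks the opposite inequalities. Its final $z$, which is the output, differs from the identity exactly when~\eqref{eq:run} holds.
\end{proof}

\section{Perspectives}

We close with some questions that the method leaves open.

Theorem~\ref{thm:twice} uses inverses, and says nothing about string outputs. It does show that an equivalence algorithm for all expregular functions, if there is one, needs some property of strings that is lost in the group $\Aff$. The first case to understand is a copyful fold that starts from the result of another fold over the same string.

In Theorem~\ref{thm:trees}, the two transducers may disagree about the order of siblings, but they see the same tree. One could also let each of them bracket an input string in its own regular way. Detaching a block for one bracketing then cuts through blocks of the other, and the resulting lengths depend on pairs of detached items. Lemma~\ref{lem:cohen} does not cover such variables.

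We have relied on offsets being updated linearly. Our proof does not apply to two arbitrary polynomial automata that read in opposite directions. Finally, the recurrences and certificates are found by exhaustive search, and we have no complexity bounds for either algorithm.

\end{document}
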